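\documentclass[a4paper,12pt,fleqn]{article}
\usepackage{amsmath,amssymb}

\newcommand{\pni}{\par\noindent}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}
\title{On 4-dimensional cosmological models globally embedded in a
6-dimensional Ricci-flat wave}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}\pni
We prove that every analytic globally hyperbolic 4-dimensional spacetime,
whatever its topology and matter content, can be globally and isometrically
embedded in a Ricci-flat travelling wave with one time and five space
dimensions. A 5-dimensional wave is in general not enough, even locally. In
seven dimensions the rays of the wave can be made parallel, and global
hyperbolicity can be weakened to stable causality.
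\end{abstract}
\bigskip

In Wesson's induced-matter theory [1] the source in the 4D equations
\begin{equation}
G_{\alpha\beta}=8\pi T_{\alpha\beta}
\end{equation}
is produced by the geometry of a larger space, the bulk, which obeys
\begin{equation}
R_{AB}=0
\end{equation}
The mathematical basis of this idea is a result of Campbell and Magaard
[2,3,4]:\medskip\pni
\textbf{Theorem:} \emph{Each point of an analytic semi-Riemannian manifold has a
neighbourhood isometric to a hypersurface of a Ricci-flat space.}\medskip\pni
This statement is local, and it does not tell us what the bulk looks like.
Agnese and La Camera [5] took as bulk a wave travelling along the extra
coordinate $l$, with coefficients depending on $t\pm l$, and obtained
spatially flat Friedmann universes from it. Such waves had been considered by
Liu and Wesson [6], and Ponce de Leon [7] used them for further Friedmann and
Bianchi I models. Lidsey [8] treated spacetimes that already carry a parallel
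null vector. In all these works the embedded spacetime has symmetries.\pni
The global embedding problem was recorded as open by Seahra and Wesson [9]. A
global form of Campbell's theorem has been claimed by Katzourakis [10], with no
symmetry of the bulk; we do not use it. Globally hyperbolic spacetimes embed in
Minkowski spaces of high dimension [11]. Avalos, Dahia and Romero [12] embedded
finite time strips of smooth, spatially compact 4D spacetimes in Ricci-flat
spaces with ten dimensions, five of them timelike, and asked for control of the
signature and for the removal of compactness.\pni
In this note we show that the wave picture of [5] holds globally and without
any symmetry of the spacetime, at the price of exactly one more dimension. We
call \emph{wave} a smooth Lorentzian manifold with a null Killing vector $\xi$
whose dual 1-form is $W du$, where $W>0$ and $du\neq0$. Locally $\xi=\partial_v$
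and
\begin{equation}\label{wave}
ds^2=\gamma_{ab}\,dx^adx^b+2W\,du\,(dv+A_a\,dx^a+H\,du)
\end{equation}
with coefficients independent of $v$; see [13] for the field equations of this
class. The bulks of [5] are the special case $u=t\pm l$, $A=H=0$, with $\gamma$
and $W$ depending on $u$ alone. Spacetimes are assumed connected.\medskip\pni
\textbf{Theorem 1:} \emph{Every analytic globally hyperbolic 4D spacetime is
isometric to a closed submanifold, nowhere tangent to $\xi$, of a 6D Ricci-flat
wave.}\medskip\pni
\textbf{Theorem 2:} \emph{An analytic 4D spacetime has an isometric embedding,
nowhere tangent to $\xi$, in some Ricci-flat wave if and only if it is stably
causal. The wave can then be taken 7-dimensional, with $\xi$
parallel.}\medskip\pni
\textbf{Theorem 3:} \emph{There is a nonzero polynomial in the $g_{\alpha\beta}$
and their derivatives up to order 17 that vanishes for every metric induced on
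a hypersurface of a 5D Ricci-flat wave. Consequently the dimension in Theorem 1
cannot be lowered.}\medskip\pni
For analytic metrics, Theorem 1 also answers the two questions of [12] just
mentioned. The bulk that we construct is a neighbourhood of the whole spacetime
and of the rays through it. We do not claim that it is geodesically complete.

\bigskip
We need two remarks on regularity. A smooth function of $t$ and of other
coordinates $x$ will be called \emph{spatially analytic} if it extends locally
to a smooth function of real $t$ and complex $x$, holomorphic in $x$. This class
is stable under $\partial_t$.\pni
(A) \emph{A smooth solution of a spatially analytic elliptic system on the
slices $t=\mathrm{const}$ is spatially analytic.} Indeed, Morrey's estimates
[14] give a bounded holomorphic extension in $x$, locally uniformly in $t$. On a
small cube the Chebyshev coefficients of the solution therefore satisfy
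$|a_n(t)|\le C4^{-|n|}$, while smoothness gives $|\partial_t^ma_n|\le C_m$. The
Landau--Kolmogorov inequality yields $|\partial_t^ma_n|\le C'_m2^{-|n|}$. Hence
the series and all its $t$-derivatives converge in one complex
neighbourhood.\pni
(B) \emph{A Cauchy--Kovalevskaya problem with spatially analytic coefficients
and data, in which $t$ is only a parameter, has a spatially analytic solution.}
By the method of majorants, the solution operator is locally bounded between
Banach spaces of bounded holomorphic functions. Each Taylor coefficient of the
solution depends holomorphically on the input. The operator is thus holomorphic,
and it takes smooth curves to smooth curves.

\bigskip
Let $M$ be an analytic manifold of any dimension, with an analytic function $t$
such that $dt\ne0$. On $M\times\R$ let $v$ be the last coordinate and put
$\xi=\partial_v$. Denote by $\W$ the linear space of $v$-independent symmetric
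tensors $T$ for which $T(\xi,\cdot)$ is proportional to $dt$. We consider
metrics in $\W$ of the form
\begin{equation}\label{q}
q=h_{ij}\,dx^idx^j+2W\,dt\,\varpi,\qquad \varpi=dv+A_i\,dx^i+H\,dt
\end{equation}
with $h>0$ and $W=e^\phi$. The scalar curvature $R$, the Laplacian $\Delta$, and
the norms, differentials and divergences of spatial objects will refer to the
slices $(t=\mathrm{const},h)$. One has
\begin{equation}\label{curv}
\Ric_q(\xi)=-\frac{\Delta W}{2W}\,\xi,\qquad
R_q=R-2\Delta\phi-\tfrac32|d\phi|^2
\end{equation}
For the first formula, take the divergence of
$2\nabla^\mu\xi^\nu=\xi^\nu\nabla^\mu\phi-\xi^\mu\nabla^\nu\phi$ and use
$\sqrt{|q|}=W\sqrt h$. For the second, observe that the substitution
$(t,v)\to(at,v/a)$ assigns weight 0 to $h$ and $W$, weight 1 to $\partial_t$ and
$q_{ti}$, and weight 2 to $q_{tt}$. The curvature is polynomial in the
quantities of positive weight, and $R_q$ has weight 0, so it contains none of
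them. It is therefore the scalar curvature of the warped product $h+2W\,dt\,dv$
with $t$ frozen in the coefficients.\medskip\pni
\textbf{Lemma 1:} \emph{Let $q$ as in \eqref{q} and $K\in\W$ be spatially
analytic, and suppose that $S=q^{-1}K$ satisfies
\begin{equation}\label{con}
\dv_qS=d\tr S,\qquad (\tr S)^2-\tr S^2=R_q
\end{equation}
Then there is a spatially analytic Ricci-flat wave $dy^2+q(y)$, defined on a
$v$-invariant neighbourhood of $y=0$, with $q(0)=q$, $\partial_yq(0)=2K$ and
$u=t$.}\medskip\pni
\textbf{Proof:} We follow the Campbell--Magaard evolution, with a prime for
$\partial_y$. The Ricci equations tangent to $y=\mathrm{const}$ are
\begin{equation}\label{evo}
q''=2\Ric_q+q'q^{-1}q'-\tfrac12\tr(q^{-1}q')\,q'
\end{equation}
If $q,q'\in\W$, the right side lies in $\W$, by \eqref{curv} and because
$q^{-1}dt=\xi/W$. So \eqref{evo} is a system for $(h,W)$, $q_{ti}$ and $q_{tt}$,
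whose equations have weights 0, 1 and 2 respectively. It follows that the
equations for $(h,W)$ are closed and contain no $\partial_t$. Those for $q_{ti}$
contain neither $q_{tt}$ nor $\partial_tq_{ti}$, and the last one contains no
$\partial_tq_{tt}$. We solve the three groups in this order by (B). The local
solutions are analytic in $y$ with uniquely determined Taylor coefficients, so
they patch together.\pni
At $y=0$ the remaining components $R_{y\mu}$ and $R_{yy}$ vanish, by \eqref{con}
and the Gauss--Codazzi equations. The contracted Bianchi identity expresses
their $y$-derivatives linearly and homogeneously through these components and
their tangential derivatives. Thus they vanish to all orders at $y=0$, and hence
identically.\qed

Now let $(M,g)$ be as in Theorem 1. By the splitting theorem [15] and analytic
approximation [16] we may write $M=\R\times\Sigma$ analytically, with $\Sigma$
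connected and with spacelike slices $(\Sigma,h_t)$. For a function $\phi$ on
$M$, still to be chosen, we take the Eisenhart-type metric [17]
\begin{equation}
q=g+2e^\phi\,dt\,dv
\end{equation}
It has the form \eqref{q} and it induces $g$ on $v=0$. Theorem 1 will therefore
follow from Lemma 1, with $M$ placed at $v=y=0$, once we have solved
\eqref{con}. Put
\begin{equation}
K=k_{ij}\,dx^idx^j+2W\,dt\,(\kappa\,\varpi+E_i\,dx^i)
\end{equation}
Then $S\xi=\kappa\xi$ and, modulo $\xi$, we have $S\partial_i=k_i{}^j\partial_j$
and $S\partial_t=\kappa\partial_t+WE^j\partial_j$. Both $S$ and
$q^{-1}\partial_\nu q$ are block triangular, with diagonal blocks
$(\kappa,h^{-1}k,\kappa)$ and
$(\partial_\nu\phi,h^{-1}\partial_\nu h,\partial_\nu\phi)$. Using
\[
(\dv_qS)_\nu=|q|^{-1/2}\,\partial_\mu\big(|q|^{1/2}S^\mu{}_\nu\big)
-\tfrac12\tr(Sq^{-1}\partial_\nu q)
\]
we find that the $v$-component of \eqref{con} is trivial. With
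$\theta=\frac12\tr_h\partial_th$, the other equations are
\begin{align*}
&W^{-1}\dv(Wk)-\kappa\,d\phi-d(2\kappa+\tr k)=0\\
&(2\kappa+\tr k)^2-2\kappa^2-|k|^2=R_q\\
&W^{-1}\dv(W^2E)-\partial_t(\kappa+\tr k)+\kappa\theta
-\tfrac12\langle k,\partial_th\rangle=0
\end{align*}
As in the conformal method [18], we separate a traceless part $\sigma$. Setting
$\kappa=-s/2$ and $k=(c+s/2)\,h+\sigma/W$, we obtain
\begin{subequations}
\begin{align}
&\dv\sigma=W\,[\,2\,dc-(c+s)\,d\phi\,]\label{a}\\
&6c^2-s^2-W^{-2}|\sigma|^2=R-2\Delta\phi-\tfrac32|d\phi|^2\label{b}\\
&\dv(W^2E)=W\,[\,\partial_t(3c+s)+(c+s)\,\theta\,]
+\tfrac12\langle\sigma,\partial_th\rangle\label{c}
\end{align}
\end{subequations}
We must find a spatially analytic solution on all of $\R\times\Sigma$. For an
open universe the difficulty is that the geometry may behave arbitrarily at
spatial infinity. For a closed universe it is that the right side of \eqref{c}
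must have zero integral at every instant. In both cases we shall use the number
\begin{equation}
\lambda=\tfrac12(1+\sqrt6)>1
\end{equation}
together with the conformal Killing operator $L_t$ of $h_t$ and the elliptic
operator $D_t=\dv L_t$, acting on 1-forms.

\bigskip
We treat first the case of noncompact $\Sigma$.\medskip\pni
\textbf{Lemma 2:} \emph{The operators $\Delta$ and $D_t$ are surjective on
smooth fields over $\R\times\Sigma$. The same holds for fields that depend on a
further parameter $x'\in\Sigma$.}\medskip\pni
\textbf{Proof:} By Malgrange's criterion [19], a linear differential operator is
surjective on smooth fields if two conditions hold. First, the equation must be
solvable on each relatively compact open set. Second, for each compact $Q$, the
compactly supported distributions that the transposed operator maps to
distributions supported in $Q$ must all be supported in one compact set.\pni
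For the first condition we solve the Dirichlet problem on a large smooth domain
in $\Sigma$. A solution of the homogeneous problem is annihilated by $d$ or by
$L_t$, and so is its extension by zero. That extension is then analytic on
$\Sigma$, so it vanishes. The problem is thus uniquely solvable, and the
solution depends smoothly on the parameters.\pni
For the second condition, note that the coefficients are analytic and that the
only characteristic covectors are those which annihilate the slices. By
Holmgren's theorem in Bony's form [20], the vanishing of a solution of the
homogeneous transposed equation propagates along the slices. Let
$Q\subset Q_1\times Q_2$, with $Q_1$ a compact set of parameters and
$Q_2\subset\Sigma$ compact. The supports then lie in $Q_1\times\hat Q_2$, where
$\hat Q_2$ is the compact set obtained by adding to $Q_2$ the relatively compact
components of its complement.\qed

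Take a smooth family of properly supported parametrices of $D_t$, and remove the
smooth error kernel by Lemma 2. This gives a fundamental solution $G_t(x,x')$.
All $t$-derivatives of $G_t$ and of $T_t=L_tG_t$ are smooth off the diagonal and
locally $O(\mathrm{dist}^{-2})$ near it. We measure sizes with $h_0$, exhaust
$\Sigma$ by compact sets $\Omega_j$, and put
\[
a_j=\sup\Big\{\int_{\Omega_j}\big(|\partial_t^mG_t|+|\partial_t^mT_t|\big)
(x,x')\,dV(x')\ :\ x\in\Omega_j,\ |t|\le j,\ m\le j\Big\}
\]
Choose a continuous function $b$ on $\Sigma$ with $b\ge2^j(1+a_j)$ on
$\Omega_j\setminus\Omega_{j-1}$. Let $X_\pm$ be the Banach spaces of continuous
fields $f$ with norm $\sup b^{\mp1}|f|$. Summing over the shells
$\Omega_j\setminus\Omega_{j-1}$ shows that every $t$-derivative of $G_t$ and
$T_t$ is bounded from $X_-$ to $X_+$, locally uniformly in $t$. These two
families of operators are therefore smooth in $t$.\pni
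For a positive analytic function $r$ on $M$ we now set
\begin{equation}\label{ans}
\phi=\frac1r,\qquad c=e^{\lambda\phi},\qquad s=\sqrt{6c^2-Z},\qquad
Z=R_q+e^{-2\phi}|\sigma|^2
\end{equation}
Then \eqref{b} holds. The right side of \eqref{a} equals $W(\sqrt6\,c-s)\,d\phi$,
so that \eqref{a} becomes
\begin{equation}\label{N}
\dv\sigma=N(t,x,\sigma),\qquad
N=\frac{e^{(1-\lambda)\phi}\,Z\,d\phi}{\sqrt6+\sqrt{6-e^{-2\lambda\phi}Z}}
\end{equation}
The operator on the left does not depend on $r$. On the right, each negative
power of $r$ is accompanied by a decaying exponential of $1/r$, because
$\lambda>1$. Hence $N$ and $e^{-2\lambda\phi}Z$, regarded as functions of
$(t,x,\sigma,r,dr,\Delta r)$, extend smoothly to $r=0$ and vanish there to
infinite order.\pni
Exhaust $M$ by compact sets $M_j$. By Whitney's approximation theorem [16] there
is an analytic $r>0$ whose derivatives of order at most $j+2$ are as small as we
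please on $M_j\setminus M_{j-1}$, for all $j$ at once. We can thus arrange that,
whenever $|\sigma|\le2b$,
\begin{align*}
&|e^{-2\lambda\phi}Z|\le1,\qquad
b\,|N|+b^2|\partial_\sigma N|\le\frac1{2(1+\|T_t\|)}\qquad\text{on }M\\
&b^{1+n}\,|\partial_t^m\partial_\sigma^nN|\le1\qquad
\text{outside }M_j,\ \text{for }m+n\le j
\end{align*}
By the first line, the map $\sigma\mapsto T_tN(t,\cdot,\sigma)$ is a contraction
of the unit ball of $X_+$. By the second, it is smooth in $(t,\sigma)$. Its
fixed point is therefore smooth in $t$. It has the form $\sigma=L_tY$ with
$Y=G_tN$, so it is traceless, and $Y$ solves the elliptic system
$D_tY=N(t,x,L_tY)$. Interior regularity for this system and its $t$-derivatives
shows that $Y$ is smooth on $M$, and by (A) it is spatially analytic.\pni
Finally we put $E=W^{-2}dw$. Then \eqref{c} is a Poisson equation for $w$, which
has a spatially analytic solution by Lemma 2 and (A). This proves Theorem 1 for
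noncompact $\Sigma$.

\bigskip
Let now $\Sigma$ be compact. The same choice of $E$ solves \eqref{c} provided
that, for all $t$,
\begin{equation}\label{flux}
\int_\Sigma\Big(W\,[\,\partial_t(3c+s)+(c+s)\,\theta\,]
+\tfrac12\langle\sigma,\partial_th\rangle\Big)\,dV=0
\end{equation}
This condition is akin to the Schl\"afli formula for Einstein manifolds [21].
Following a familiar idea from the control of nonholonomic systems, we shall
build a closed loop of solutions of \eqref{a} and \eqref{b} on each slice, and
satisfy \eqref{flux} by running round the loop at the right speed. The loop
requires a source of spatial inhomogeneity.\medskip\pni
\textbf{Lemma 3:} \emph{There is a spatially analytic family $\hat\sigma_t$ of
traceless, divergence-free tensors on $(\Sigma,h_t)$ such that $|\hat\sigma_t|$
is nonconstant for every $t$.}\medskip\pni
\textbf{Proof:} Let $\Pi$ be the $L^2(h_0)$-orthogonal projection on $\ker D_0$.
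The operators $D_t+\Pi:C^{2,\alpha}\to C^{0,\alpha}$ form an analytic Fredholm
family which is invertible at $t=0$. Their inverses are therefore meromorphic in
$t\in\R$.\pni
The traceless, divergence-free tensors of $h_0$ form an infinite-dimensional
space [22]. The analytic ones are dense in it, since York's projection [18]
preserves analyticity. Choose $J>6+\dim\ker D_0$ independent analytic ones, and
let $\tau_i(t)$ be their $h_t$-traceless parts. Put
\[
Y_i=(D_t+\Pi)^{-1}\dv\tau_i,\qquad\zeta_i=\tau_i-L_tY_i,\qquad
\text{so that}\quad\dv\zeta_i=\Pi Y_i
\]
As $\zeta_i(0)=\tau_i(0)$, the $\zeta_i$ are independent over the field of
meromorphic functions on $\R$. Fix $x_0\in\Sigma$. The conditions
$\sum f_i\Pi Y_i=0$ and $\sum f_i\zeta_i(x_0)=0$ are fewer than $J$ linear
equations over that field, so they have a nontrivial solution.\pni
By Weierstrass' theorem we can multiply $\sum f_i\zeta_i$ by a meromorphic
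function of $t$ so as to cancel all its poles and zeros. The resulting
$\hat\sigma_t$ is traceless and divergence-free, vanishes at $x_0$, and is not
identically zero on any slice. Near a given $t_0$, its product with a power of
$t-t_0$ is spatially analytic, by (A) applied to the equations for the $Y_i$.
Division by that power preserves this property.\qed

Let $\vartheta$ be an angle, and put $\mu=2+\cos\vartheta$,
$\nu=2+\sin\vartheta$ and $C=e^{\lambda\phi}(1+\mu\phi^2)$. With positive numbers
$\Lambda$ and $\delta$, constant on each slice, we take
\begin{equation}
c=\Lambda C,\qquad s=\Lambda\,(2C_\phi-C),\qquad
\sigma=\Lambda\,(8\sqrt6\,\mu\nu\delta)^{1/2}\,\hat\sigma
\end{equation}
Then \eqref{a} holds for any $\phi$. Since
$2C_\phi-C=\sqrt6\,C+4\mu\phi e^{\lambda\phi}$, we have
\begin{align}
&F:=6C^2-(2C_\phi-C)^2=-8\sqrt6\,\mu\phi+O(\phi^2)\nonumber\\
&3c+s=\Lambda P,\qquad e^\phi P=(3+\sqrt6)\,\big(1+\ell\phi+O(\phi^2)\big)
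\label{P}
\end{align}
where $P=2C_\phi+2C$ and $\ell=1+\lambda+4\mu/(3+\sqrt6)$. Equation \eqref{b}
becomes
\begin{equation}\label{lich}
2\Delta\phi+\tfrac32|d\phi|^2-R=\Lambda^2\Phi(\phi),\qquad
\Phi=8\sqrt6\,\mu\nu\delta\,|\hat\sigma|^2e^{-2\phi}-F
\end{equation}
All the estimates below are uniform in $\vartheta$ and on compact intervals of
$t$. We first let $\delta$ be small and then $\Lambda$ large.\pni
For small $\delta$ we have $\Phi_\phi\ge1$ on a fixed interval
$|\phi|\le\phi_*$. In this interval $\Phi$ has a single zero $\phi_0$, and
\[
\phi_0=-\delta\nu|\hat\sigma|^2+O(\delta^2),\qquad
\chi_0:=\partial_\vartheta\phi_0=-\delta\,|\hat\sigma|^2\cos\vartheta
+O(\delta^2)
\]
Write $\langle\,\cdot\,\rangle$ for the average over the slice. The variance $V$
of $|\hat\sigma|^2$ is positive by Lemma 3. Put $P_0=P(\phi_0,\vartheta)$ and
$U=e^{\phi_0}P_0$, and let $\partial_\vartheta$ denote the total derivative at
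fixed $t$ and $x$. Then \eqref{P} gives
\begin{align*}
\eta:=\frac{\langle e^{\phi_0}\partial_\vartheta P_0\rangle}{\langle U\rangle}
&=\partial_\vartheta\log\langle U\rangle
-\frac{\langle U\chi_0\rangle}{\langle U\rangle}\\
&=\partial_\vartheta\big(\log\langle U\rangle-\langle\phi_0\rangle\big)
-\delta^2V\,\ell\,\nu\cos\vartheta+O(\delta^3)
\end{align*}
The mean value of $\eta$ over $\vartheta$ is therefore
\begin{equation}
\bar\eta=-\frac{4\,\delta^2V}{3+\sqrt6}+O(\delta^3)
\end{equation}
We fix a smooth function $\delta(t)>0$ so small that $\bar\eta<0$ for all $t$,
and we set
\begin{equation}
\Lambda=\Lambda_0(t)\,e^{\beta},\qquad
\beta(t,\vartheta)=\int_0^\vartheta(\bar\eta-\eta)\,d\vartheta
\end{equation}
Note that $\beta$ is periodic in $\vartheta$.\pni
In terms of $\psi=e^{3\phi/4}$, equation \eqref{lich} is the semilinear equation
$\frac83\Delta\psi=(R+\Lambda^2\Phi)\psi$. For a large constant $C_1$ and then
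large $\Lambda_0$, the functions $\phi_0\pm C_1\Lambda^{-2}$ provide a
supersolution and a subsolution. There is thus a solution
$\phi=\phi_0+O(\Lambda^{-2})$. For it $\Lambda^2\Phi(\phi)$ is bounded, so
$\Delta\psi$ and hence $d\phi$ are bounded. By the maximum principle this is the
only solution with $|\phi|\le\phi_*$, and the linearized operator
\[
\mathcal L=\Lambda^{-2}\big(2\Delta+3\langle d\phi,d\,\cdot\,\rangle\big)
-\Phi_\phi(\phi)
\]
is invertible, with $\sup|f|\le\sup|\mathcal Lf|$. So $\phi$ is smooth in
$(t,\vartheta)$ and periodic in $\vartheta$. Differentiating \eqref{lich} and
the identity $\Phi(\phi_0)=0$, we get
\[
\mathcal L\,\partial_\vartheta\phi=\Phi_\vartheta(\phi)
+2\beta_\vartheta\Phi(\phi)=\Phi_\vartheta(\phi_0)+O(\Lambda^{-2}),\qquad
\mathcal L\chi_0=\Phi_\vartheta(\phi_0)+O(\Lambda^{-2})
\]
whence $\partial_\vartheta\phi=\chi_0+O(\Lambda^{-2})$. It follows that
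\begin{equation}
B:=\int_\Sigma W\,\partial_\vartheta(3c+s)\,dV
=\Lambda\,\big(\bar\eta+O(\Lambda^{-2})\big)\int_\Sigma e^\phi P\,dV
\end{equation}
We choose the smooth function $\Lambda_0(t)$ so large that $B<0$ for all $t$ and
$\vartheta$.\pni
Now let $\vartheta$ depend on $t$. Equations \eqref{a} and \eqref{b} contain no
time derivatives, so they remain true. Condition \eqref{flux} takes the form
\begin{equation}
B(t,\vartheta)\,\frac{d\vartheta}{dt}+B_0(t,\vartheta)=0
\end{equation}
with $B$ and $B_0$ smooth and periodic in $\vartheta$. Since $B$ never vanishes,
this is an ordinary differential equation on the circle, and its solutions exist
for all $t\in\R$. Along any of them $\phi$ is smooth on $M$, and so is the
solution $w$ of zero mean of the Poisson equation \eqref{c}. Both are spatially
analytic by (A). The proof of Theorem 1 is complete.\qed

\bigskip
We turn to Theorem 2. Suppose that $M$ lies in a wave and is nowhere tangent to
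$\xi$. The kernel of $du$ on $TM$ is $TM\cap\xi^\perp$, which is spacelike. So
$u$ restricts to a function with timelike gradient, and $M$ is stably
causal.\pni
Conversely, a stably causal $M$ has an analytic function $t$ with timelike
gradient [15,16]. Near $z=0$ in $M\times\R$ we solve the Cauchy--Kovalevskaya
problem
\begin{equation}
6\,(\partial_z^2\psi+\Delta\psi)=R\psi,\qquad\psi|_{z=0}=1,\qquad
\partial_z\psi|_{z=0}=0
\end{equation}
Where $\psi>0$, the metric $\tilde g=\psi^2(g+dz^2)$ has scalar-flat slices
$t=\mathrm{const}$, and it induces $g$ on $z=0$. By \eqref{curv}, the data
$q=\tilde g+2\,dt\,dv$ and $K=0$ satisfy \eqref{con}. Lemma 1 then gives a 7D
Ricci-flat wave containing $M$. The first formula of \eqref{curv}, applied to
this wave, shows that $W$ is harmonic for $\gamma$. Its Cauchy data at $y=0$ are
$(1,0)$, so $W\equiv1$. The Killing vector $\xi$ is then a gradient, and hence
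it is parallel.\qed

Theorem 3 follows from a count of jets, in the manner of Gromov and Rokhlin
[23]. Through any point of a 5D Ricci-flat wave there passes a hypersurface
which is invariant under $\xi$ and has spacelike normal. In Gaussian coordinates
based on it the metric is $dy^2+q(y)$, and the twenty components of $q(0)$ and
$q'(0)$ depend on three variables only. By \eqref{evo}, the 17-jet of the bulk
metric at the point is a rational function of the 17-jets of these components.
The 17-jet of the metric induced on any other hypersurface through the point is
a rational function of the same data and of the 18-jet of the five embedding
functions. The number of parameters is at most
\begin{equation}
20\binom{20}{3}+5\binom{22}{4}=59375<59850=10\binom{21}{4}
\end{equation}
and the right side is the dimension of the space of 17-jets of 4D metrics. The
induced jets therefore lie in a proper algebraic subset.\pni
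This subset is nowhere dense, and global hyperbolicity is stable under small
changes of the metric [24]. So every analytic globally hyperbolic spacetime,
including each model of [5], has arbitrarily small analytic perturbations which
satisfy the hypotheses of Theorem 1 and which do not fit in any 5D Ricci-flat
wave, even near a chosen point.\qed

\bigskip
We close with some examples. Theorem 1 applies to the entire history of a
Mixmaster universe, and to analytic inhomogeneous models with any equation of
state. For a closed Friedmann universe with scale factor $a(t)$ the constraints
are solved simply by $c=1/a$, with $\phi$, $s$, $\sigma$ and $E$ equal to zero.
Whenever the slices are scalar-flat one can take $\phi=0$ and $K=0$, and $\xi$
is parallel already in six dimensions. In particular, for a Bianchi I model
with proper time $t$ and scale factors $a_i(t)$, equation \eqref{evo} reduces to
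$q_{tt}''=-2\sum\ddot a_i/a_i$. If the source is a comoving perfect fluid of
density $\rho$ and pressure $p$, the bulk is
\begin{equation}
ds_6^2=\sum_{i=1}^3a_i^2\,(dx^i)^2+dy^2+2\,dt\,dv
-\big[\,1-4\pi(\rho+3p)\,y^2\,\big]\,dt^2
\end{equation}
The induced matter thus appears as the tidal field of the wave along $y$. For
the three universes singled out in [5], the coefficient $4\pi(\rho+3p)$ equals
$-3H_0^2$ for de Sitter space with Hubble constant $H_0$, $8\pi\rho$ for
radiation, and $4\pi\rho$ for dust.

\end{document}
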